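# The asymptotic volume of Schatten balls and a strong Szegő theorem for rough β-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the volume of the unit ball of the Schatten $p$-class up to a factor $1+o(1)$. The result holds for every $1\le p<\infty$, over $\mathbb R$, $\mathbb C$ and $\mathbb H$, for self-adjoint and for general matrices. For the nuclear norm on general matrices the answer contains a fractional power of $\log n$. The proof gives, for every $\beta>0$, the free energy of a one-cut β-ensemble up to $o(1)$ when the potential has only $2+\varepsilon$ derivatives in $L^1$ in the bulk. It also gives the central limit theorem and local universality for these potentials.

## 1. Results

### 1.1 What was known

The logarithm of the volume of the Schatten $p$-ball of $n\times n$ matrices is known up to $o(n^2)$ by work of Saint Raymond [SR], Kabluchko–Prochno–Thäle [KPT] and Dadoun–Fradelizi–Guédon–Zitt [DFGZ]. Exact formulas exist for $p=2,\infty$, and even integers $p$ fall under the analytic theory of Borot–Guionnet [BG].

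For self-adjoint matrices, Sonnleitner [So] reached the error $o(n)$ for $p>1$, using Leblé–Serfaty [LS]. Dworaczek Guera–Memin–Pain [DMP] did so independently for $p\ge2$. For general $p$, the error $o(1)$ was known only for complex self-adjoint matrices [CKM, So]. Even at order $n$, [So] leaves open the non-self-adjoint case, and the case $p=1$ over $\mathbb R$ and $\mathbb H$.

The obstacle is that $|x|^p$ is not smooth. For general β, the best previous results I know of are these.

- The free energy up to $o(1)$ needs an analytic or very smooth potential [BG, G]. The recent analogue on Jordan curves assumes $C^{11,\varepsilon}$ [JW].
- The central limit theorem needs $V\in C^6$ [BLS], or $V=c|x|^p$ with $p\ge2$ [DMP].
- Universality needs $V\in C^4$ [BEY].

### 1.2 Volumes

Let $\beta=1,2,4$ for $\mathbb R,\mathbb C,\mathbb H$, and put $\alpha=1-\beta/2$. We consider two matrix spaces, with scalar product $\operatorname{Re}\operatorname{tr}A^*B$.

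- **I.** Self-adjoint $n\times n$ matrices. Put $\kappa=1$ and $\tau=\alpha$.
- **II.** All $n\times n'$ matrices, with $n'-n\ge0$ fixed. Put $\kappa=2$ and $\tau=\beta(n'-n)$.

The real dimension is $d=\kappa\beta n^2/2+\tau n$. For a function on $[-1,1]$, write $f=\sum_{k\ge0}f_kT_k$ for its Chebyshev expansion. Set
$$v_p=\frac{\sqrt\pi\,\Gamma(p/2)}{\Gamma((p+1)/2)},\qquad \rho_p(x)=\frac p\pi\int_{|x|}^1\frac{t^{p-1}\,dt}{\sqrt{t^2-x^2}} .$$

**Theorem 1.** Let $1\le p<\infty$ and $\ell=\log(\rho_p/\rho_2)$. The unit ball $\mathbb B_p$ of the Schatten $p$-norm satisfies
$$\begin{aligned}\log\operatorname{vol}\mathbb B_p={}&\frac d2\log\frac{\pi e^{3/2}}{\kappa\beta n}+\frac dp\log\frac{pv_p}{\sqrt e\,n}-\Big[\Big(\frac14+\frac1{2p}\Big)\tau+\alpha\ell_0\Big]n\\&-\frac12\log\frac{2\pi d}p-\frac{\tau^2}{\kappa\beta p}+\mathcal C_p+o(1),\end{aligned}$$
where
$$\begin{aligned}\kappa\,\mathcal C_p={}&\frac{\alpha^2}{4\beta}\sum_{k\ge1}k\ell_k^2+\frac{\alpha(2\alpha-\tau)}\beta\ell_0-\Big(\frac1{12}+\frac{5\alpha^2}{6\beta}\Big)\log\frac p2\\&+\Big(\frac{\tau^2-\alpha^2}{2\beta}-\frac{\kappa-1}4\Big)\log\frac p{2(p-1)} .\end{aligned}$$
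For $p=1$, replace $p/(p-1)$ by $\log n$. In case I the last term is absent.

For example, the nuclear norm ball of $\mathbb C^{n\times n}$ has volume
$$(1+o(1))\,\frac{2^{-5/6}}{\sqrt\pi\;n\,(\log n)^{1/8}}\Big(\frac{\pi^3\sqrt e}{4n^3}\Big)^{n^2}.$$
Over $\mathbb R$ and $\mathbb H$ the logarithmic factor is $(\log n)^{-3/16}$.

For complex self-adjoint matrices Theorem 1 agrees with [So], apart from a summand $-\frac12\log2\pi$. The case $p=2$ shows that this summand is needed.

### 1.3 β-ensembles

Now let $\beta>0$ be arbitrary, still with $\alpha=1-\beta/2$. Let $Z_V$ be the total mass of one of the following weights, and $P_V$ the corresponding probability measure.

**Model I** ($\kappa=1$, $N=n$, $\gamma=0$):
$$\prod_{i<j}|x_i-x_j|^\beta\prod_ie^{-\beta NV(x_i)/2}\quad\text{on }\mathbb R^n.$$

**Model II** ($\kappa=2$, $N=2n$, $a\ge0$, $\gamma=a-\beta/2$, $V$ even):
$$\prod_{i<j}|x_i^2-x_j^2|^\beta\prod_ix_i^ae^{-\beta NV(x_i)/2}\quad\text{on }(0,\infty)^n.$$

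In Model II we put $x_{n+i}=-x_i$, take test functions even, and take vector fields and maps odd. In both models the logarithm of the weight is, up to a constant independent of $V$,
$$\frac1\kappa\Big[\frac\beta2\sum_{k\ne l}\log|x_k-x_l|+\gamma\sum_k\log|x_k|-\frac{\beta N}2\sum_kV(x_k)\Big],\tag{1}$$
with sums over all $N$ points.

Let $V$ be continuous, with $V(x)/\log|x|\to\infty$ at infinity. Write $\mathcal U\mu(x)=\int\log|x-y|\,d\mu(y)$. The equilibrium measure $\mu_V$ minimizes $\int(V-\mathcal U\mu)\,d\mu$, and $I_V$ denotes the minimum. Let $\omega$ be the arcsine law on $[-1,1]$, and let $[f](x,y)=\frac{f(x)-f(y)}{x-y}$.

We call $V$ **regular** if the following hold.

1. The support of $\mu_V$ is $[-1,1]$. The function $\zeta_V=V-2\,\mathcal U\mu_V-\text{const}$, which vanishes there, is positive elsewhere.
2. For some $\varepsilon>0$, $V\in W^{2+\varepsilon,1}$ near $[-1,1]$ and $V\in C^{2,\varepsilon}$ near $\pm1$.
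3. The function $r(x)=\frac12\int[V'](x,t)\,d\omega(t)$ is positive on $[-1,1]$.

Conditions 1 and 3 are the usual one-cut and off-criticality assumptions. Condition 2 allows every $C^{2,\varepsilon}$ potential, and also interior singularities $|x-c|^p$ with $p>1$. It is classical [ST, PS] that
$$d\mu_V=\frac1\pi r(x)\sqrt{1-x^2}\,dx,\qquad \zeta_V'(x)=2\operatorname{sgn}(x)\,r(x)\sqrt{x^2-1}\ \text{ just outside }[-1,1].$$

The reference potential is $V_0=2x^2$. We write $Z_0,P_0,\mu_0,I_0,\zeta_0$ for its data. Here $\mu_0$ is the semicircle law and $Z_0$ is an explicit Selberg integral.

On an interval $J=[-1-\delta_0,1+\delta_0]$ with $\delta_0>0$ small, define an increasing map $S$ by
$$\int_1^{S(y)}r(x)\sqrt{|1-x^2|}\,dx=\int_1^y2\sqrt{|1-x^2|}\,dx.\tag{2}$$
Then $S_*\mu_0=\mu_V$ and $\zeta_V\circ S=\zeta_0$. Extend $S$ to a homeomorphism of $\mathbb R$.

Put $\ell=\log(d\mu_V/d\mu_0)$, and let $\operatorname{Ent}(\rho\,dx)=-\int\rho\log\rho$. Define
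$$\Lambda_N=-\frac{\beta N^2}{2\kappa}(I_V-I_0)+n\Big[\alpha(\operatorname{Ent}\mu_V-\operatorname{Ent}\mu_0)+\gamma\int\log|x|\,d(\mu_V-\mu_0)\Big],$$
$$c_*=\frac1\kappa\Big(\frac{\gamma^2+2\alpha\gamma}{2\beta}-\frac{\kappa-1}4\Big),$$
$$\mathcal C(\ell)=\frac1\kappa\Big[\frac{\alpha^2}{4\beta}\sum k\ell_k^2+\frac{\alpha(\alpha-\gamma)}\beta\ell_0-\Big(\frac1{24}+\frac{5\alpha^2}{12\beta}\Big)\big(\ell(1)+\ell(-1)\big)\Big]+c_*\ell(0),$$
$$\mathfrak m_\ell(f)=\frac\alpha\beta\Big(\frac{f(1)+f(-1)}2-f_0-\frac12\sum kf_k\ell_k\Big)-\frac\gamma\beta\big(f(0)-f_0\big),\qquad \mathfrak v(f)=\frac\kappa{2\beta}\sum kf_k^2 .$$

Finally, let $\partial_\psi=\sum_{i\le n}\psi(x_i)\partial_{x_i}$. A uniformly bounded sequence $G_N$ of Lipschitz functions of the ordered particles is called **local** if $\|\partial_\psi G_N\|_\infty=o(N)$ for each $\psi\in C_c^\infty$.

**Theorem 2.** Let $V$ be regular, or let $V=\pi|x|$. In the latter case read $\ell(0)$ as $\log(\frac12\log N)$. For every $\beta>0$, in both models:

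**(a)** $\log(Z_V/Z_0)=\Lambda_N+\mathcal C(\ell)+o(1)$.

**(b)** For $f\in C^2$, the variable $\sum_{k\le N}f(x_k)-N\mu_V(f)$ converges in law under $P_V$ to $\mathcal N(\mathfrak m_\ell(f),\mathfrak v(f))$. If $V$ is regular, $f\in W^{1+\varepsilon,1}_{\rm loc}$ suffices.

**(c)** $E_VG_N(S^{-1}x)-E_0G_N\to0$ for every local sequence.

Examples of local sequences are $C^1_c$ functions of finitely many rescaled gaps $N(x_{i+1}-x_i)$, of soft-edge variables $N^{2/3}(x_i-1)$, or, in Model II, of hard-edge variables $Nx_i$. For regular $V$ the map $S$ is a $C^1$ diffeomorphism on $J$. So (c) gives bulk gap universality and soft- and hard-edge universality.

I do not claim that condition 2 is optimal, and the non-convex range $p<1$ is not treated.

### 1.4 Method and standard inputs

We transport $P_V$ to $P_0$, following Shcherbina [Sh]; see also [BFG, JW]. The density becomes the exponential of a quadratic form in the fluctuations. We control this form by a subgaussian local law for $P_0$ alone, so no estimate for the rough ensemble is needed beyond its leading order. The link is a Besov decomposition familiar from Peller's work on trace class Hankel operators [P]. At $p=1$ this control fails, and Section 7 uses cancellation at each scale together with log-concavity.

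We use two standard large deviation facts [AGZ, §2.6; BG, §2; HP, §5.5]. Under $P_V$ the empirical measure converges in probability to $\mu_V$. Under condition 1, all particles lie in any given neighbourhood of $[-1,1]$ with probability tending to one. For Model II one uses the variables $x_i^2$; the fixed factor $x^a$ does not affect these estimates.

## 2. Function spaces

For $s=1,2$, let $B^s$ be the Besov space $B^s_{1,1}(J)$. It consists of restrictions to $J$ of sums $\sum_{j\ge0}f^{(j)}$, where $f^{(j)}$ has Fourier support in $[-2^j,2^j]$ and $\sum2^{sj}\|f^{(j)}\|_{L^1(\mathbb R)}<\infty$.

We use these standard facts [T]:

- $B^1$ is a Banach algebra.
- Polynomials are dense in $B^s$, and $W^{s+\varepsilon,1}\subset B^s$.
- $B^1\subset C\cap H^{1/2}$, so that $\sum kf_k^2\le C\|f\|_{B^1}^2$.

For $z\notin\mathbb R$ put $\eta=|\operatorname{Im}z|$ and $\phi_z(x)=\eta/(x-z)$. By scaling, $\|\phi_z\|_{B^1}\le C$. Apply Cauchy's formula to $f^{(j)}$ on the lines $\operatorname{Im}z=\pm2^{-j}$, where its $L^1$ norm is at most $e\|f^{(j)}\|_1$. This gives
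$$f=\int\eta^{s-1}\phi_z\,d\nu(z),\qquad\|\nu\|\le C\|f\|_{B^s}.\tag{3}$$
For $f\in C_c^\infty(\mathbb R)$ such a representation holds on the whole line.

Let $\mathcal A$ be the Banach algebra of functions $\sum f_i(x)g_i(y)$ on $J^2$, normed by the infimum of $\sum\|f_i\|_{B^1}\|g_i\|_{B^1}$. Polynomials are dense in $\mathcal A$. Restriction to the diagonal, or to a line $y=\text{const}$, is bounded from $\mathcal A$ to $B^1$.

**Lemma 3.**

(i) $\|[f]\|_{\mathcal A}\le C\|f\|_{B^2}$.

(ii) If $K\in\mathcal A$ is positive on $J^2$, then $\log K\in\mathcal A$, and it depends continuously on $K$.

(iii) Suppose $K$ is supported in a rectangle of bounded size, and has $C^8$ norm at most 1 after the rectangle is rescaled to the unit square. Then $\|K\|_{\mathcal A}\le C$.

*Proof.* Part (i) follows from (3) and $[\eta\phi_z]=-\phi_z\otimes\phi_z$.

The coordinates generate $\mathcal A$ and have spectrum $J$. So every character is a point evaluation, and the holomorphic functional calculus gives (ii).

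For (iii), expand $K$ in a double Fourier series on a larger rectangle and multiply by cutoffs. By scaling, a cut-off exponential of index $k$ has $B^1$ norm $O(1+k^2)$. ∎

## 3. The reference ensemble

Under $P_0$ put $L=\sum_{k\le N}\delta_{x_k}-N\mu_0$ and $Y(z)=L(\phi_z)$. Integration by parts in (1) gives the loop equation, as in [J]:
$$E_0\Big[\Big(\beta NL(\Xi\psi)+\frac\beta2L^{\otimes2}[\psi]+\sum_k\Big(\alpha\psi'(x_k)+\gamma\frac{\psi(x_k)}{x_k}\Big)\Big)G\Big]=-\kappa E_0\partial_\psi G.\tag{4}$$
Here $\Xi\psi(x)=-2x\psi(x)+\int[\psi](x,y)\,d\mu_0(y)$. In Model II there is no boundary term, because $\psi(0)=0$.

Let $\|\cdot\|_{\rm sg}$ and $\|\cdot\|_{\rm se}$ be the subgaussian and subexponential Orlicz norms. The next result is a version of the optimal local law of Bourgade–Mody–Pain [BMP]. We need it at every $z$ and in both models, and we give a short proof.

**Proposition 4.** $\|Y(z)\|_{\rm sg}\le C$, uniformly in $N$ and $z\notin\mathbb R$.

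*Proof.* Let $\operatorname{Im}z=\eta>0$. Put
$$s=\frac1N\sum_k\frac1{x_k-z},\qquad m=\int\frac{d\mu_0(x)}{x-z},\qquad b=2m+4z=4\sqrt{z^2-1},\qquad u=b+s-m .$$
Thus $Y=N\eta(s-m)$. Take $\psi=1/(x-z)$ in (4), or its odd part in Model II. We get
$$E_0\Big[\Big(\frac\beta2uY+\eta\Big(\alpha s'-\gamma\frac sz\Big)\Big)G\Big]=\frac{\kappa\eta}NE_0\partial_\psi G.\tag{5}$$

Note that $|u|\ge\operatorname{Im}u=\operatorname{Im}s+\operatorname{Im}m+4\eta$. With $\delta=\operatorname{dist}(\operatorname{Re}z,[-1,1])$, this implies
$$\eta|s'|\le|u|,\qquad \eta\Big|\frac sz\Big|\le C|u|,\qquad|\partial_\psi Y|,\ |\partial_\psi\bar Y|\le\frac{N|u|}\eta,\qquad\frac{|s-m|}{|u|}\le C\Big(1+\frac\delta\eta\Big).$$
For the second bound, write $s=u-m-4z$, and use $|m|\le2$ and the fact that $\operatorname{Im}m\ge c$ when $|z|\le\frac12$. For the fourth, use $|u|\ge\frac12\operatorname{Im}b$ and $|b|\le C(1+\delta/\eta)\operatorname{Im}b$.

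Now take $G=\bar Y|Y|^{2q-2}/u$ in (5). Since $\partial_\psi u=\partial_\psi Y/(N\eta)$, we obtain
$$E_0|Y|^{2q}\le CE_0|Y|^{2q-1}+C(q+\delta/\eta)E_0|Y|^{2q-2}.$$
Hence $\|Y\|_{2q}\le C\sqrt{q+\delta/\eta}$. This suffices when $\delta\le8\eta$.

Suppose $\delta>8\eta$, and let $D$ be the disc of radius $\delta/2$ about $\operatorname{Re}z$. Choose a smooth $\chi$ supported in $D$, equal to 1 on the concentric disc of half the radius, nonnegative on $\mathbb R$, and with $|\bar\partial\chi(w)|\le C|\operatorname{Im}w|/\delta^2$.

The measure $L$ is positive on $D$, so $|L(\chi\phi_z)|\le L(\chi)$. The Cauchy–Pompeiu formula, applied to $\chi$ and to $(1-\chi)\phi_z$, therefore gives
$$|Y(z)|\le C\delta^{-2}\int_D|Y(w)|\,d^2w .$$
Since $|\operatorname{Im}w|^{-1/2}$ is locally integrable, the previous bound and Minkowski's inequality give $\|Y(z)\|_{2q}\le C\sqrt q$. ∎

Let $\Omega$ be the event that all particles lie in $J$. Statistics of functions defined only on $J$ are set to zero off $\Omega$. For a real symmetric kernel $K$ define
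$$F(K)=\frac1\kappa\Big[\frac\beta2L^{\otimes2}K+L\big(\alpha K(x,x)+\gamma K(x,0)\big)\Big].$$
Proposition 4 and (3) give
$$\|L(f)\|_{\rm sg}\le C\|f\|_{B^1},\qquad\|L^{\otimes2}K\|_{\rm se}+\|F(K)\|_{\rm se}\le C\|K\|_{\mathcal A}.\tag{6}$$

The variable $L(g)$ is also uniformly subgaussian for each bounded smooth $g$ on $\mathbb R$. Indeed, for a cutoff $0\le\chi\le1$ equal to 1 on $[-1,1]$, we have $|L((1-\chi)g)|\le\|g\|_\infty|L(\chi)|$.

Put $\mathsf D=\sup_x|L((-\infty,x])|$ and $\Omega_M=\Omega\cap\{\mathsf D\le M\}$. A smooth step of width $1/N$ is a step of width 1 plus $O(\log N)$ rescaled bumps. Sandwiching indicators between such steps, on a grid of mesh $1/N$, gives
$$P_0(\mathsf D>t)\le CN\exp(-ct^2/\log^2N).\tag{7}$$

The Chebyshev polynomials of the second kind satisfy $\Xi U_{k-1}=-2T_k$. Let $\psi_k$ be $-U_{k-1}/2$ times an even cutoff equal to 1 on $J$. Then $\tilde T_k=\Xi\psi_k$ is bounded, smooth, and equal to $T_k$ on $J$. In Model II only even $k$ are used.

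**Lemma 5.** Fix $k_0$. Uniformly for $f=\sum_{k=1}^{k_0}f_k\tilde T_k$ with bounded real coefficients, and for $t\in\mathbb R$,
$$\log E_0e^{tL(f)}=t\,\mathfrak m_0(f)+\frac{t^2}2\mathfrak v(f)+O\Big(\frac{|t|+|t|^3}N\Big).$$
For fixed $f$ and $t$, the limit is unchanged if $P_0$ is reweighted by a local sequence with $1\le G_N\le2$.

*Proof.* Call the left side $\varphi(t)$, and let $P^t\propto e^{tL(f)}P_0$. By convexity and subgaussianity, the relative entropy of $P^t$ satisfies
$$t\varphi'(t)-\varphi(t)\le\varphi(2t)-2\varphi(t)\le C(1+t^2).$$
The entropy inequality and Proposition 4 then give $E^t|Y(z)|^2\le C(1+t^2)$ for all $z$.

Apply (4) with $\psi=\sum f_k\psi_k$ and $G=e^{tL(f)}$, and bound the error terms using (3). This gives
$$\varphi'(t)=-\frac1\beta\mu_0\Big(\alpha\psi'+\gamma\frac\psi x\Big)-\frac{\kappa t}\beta\mu_0(\psi f')+O\Big(\frac{1+t^2}N\Big).$$
The main terms equal $\mathfrak m_0(f)+t\mathfrak v(f)$. To see this, use $T_k'=kU_{k-1}$, the orthonormality of the $U_k$ in $L^2(\mu_0)$, and
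$$\mu_0(U_{k-1}')=1+(-1)^k,\qquad\mu_0(U_{k-1}/x)=-2T_k(0)\quad\text{(the latter for even }k).$$
A local weight adds only $o(1)$ to $\varphi'(t)$. ∎

## 4. Exponential moments of quadratic statistics

Let
$$\mathsf G(f)=\mathfrak m_0(f)+\sum_k\sqrt{\frac{\kappa k}{2\beta}}\,f_k\,\mathsf g_k,$$
where the $\mathsf g_k$ are independent standard normals, and $k$ is even in Model II. Write $\mathsf F(K)$ for $F(K)$ with $L$ replaced by $\mathsf G$.

By Lemma 5, $L$ converges in law to $\mathsf G$ on polynomials. By Fatou's lemma and density, $\mathsf G$ and $\mathsf F$ extend to $B^1$ and $\mathcal A$ and satisfy (6). It follows that $F(K)+L(g)$ converges in law to $\mathsf F(K)+\mathsf G(g)$ for all $K\in\mathcal A$ and $g\in B^1$.

On $[-1,1]$ we have
$$\log|x-y|=-\log2-\sum_{k\ge1}\frac2kT_k(x)T_k(y).\tag{8}$$
So a signed measure $\nu$ of mass zero has logarithmic energy $\mathcal E(\nu)=\sum\frac2k\nu(T_k)^2$.

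**Proposition 6.** Let $K\in\mathcal A$ and $g\in B^1$. Suppose that, for some $0\le\theta<1$, we have $\nu^{\otimes2}K\le\theta\mathcal E(\nu)$ for all $\nu$ of mass zero with polynomial density with respect to $\omega$. If $M=o(N)$ and $P_0(\Omega_M)\to1$, then
$$E_0\big[e^{F(K)+L(g)};\Omega_M\big]\longrightarrow Ee^{\mathsf F(K)+\mathsf G(g)}<\infty .$$

*Proof.* We need uniform integrability. The pair $(qK,qg)$ satisfies the hypothesis for $q$ slightly above 1. So it suffices to show that the left side is bounded.

Fix $q>1$ with $q\theta<1$. Write $K=K'+K''$, where $K'$ is a polynomial of degree $k_0$ and $\|K''\|_{\mathcal A}\le\epsilon$. Since $B^1\subset H^{1/2}$, we have $|\nu^{\otimes2}K''|\le C\epsilon\,\mathcal E(\nu)$.

Put $\xi_k=\sqrt{2\beta/(\kappa k)}\,L(\tilde T_k)$ for $k\le k_0$. On $\Omega$ we then have
$$\frac{q\beta}{2\kappa}L^{\otimes2}K'\le\frac{\theta'}2|\xi|^2,\qquad\theta'=q(\theta+C\epsilon).$$
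For small $\epsilon$ we have $\theta'<1$, and Hölder's inequality with (6) removes $K''$ and the linear terms.

It remains to bound $E_0[e^{\theta'|\xi|^2/2};\Omega_M]$. On $\Omega_M$ we have $|\xi|\le CM=o(N)$. Fix $\theta'<\theta''<1$. Lemma 5, Chernoff's bound and a finite net of the sphere give $P_0(|\xi|>t)\le Ce^{-\theta''t^2/2}$ for $t\le CM$. This proves the bound. ∎

Call a map $S\in B^2$ **admissible** if $S'>0$ on $J$ and $S(\pm1)=\pm1$. By Lemma 3, $K_S=\log[S]$ lies in $\mathcal A$. Moreover
$$\nu^{\otimes2}K_S=\mathcal E(\nu)-\mathcal E(S_*\nu)\le\theta\mathcal E(\nu)\quad\text{for some }\theta<1.\tag{9}$$
Indeed, in the variable $x=\cos\vartheta$, the energy is dual to the squared $H^{1/2}$ seminorm on the circle, and $S$ induces a bi-Lipschitz circle map. Composition with this map or its inverse is bounded on $H^{1/2}$.

By the Beurling–Ahlfors extension theorem [BA], this bound depends only on the quasisymmetry constant of the circle map. The same is therefore true of $\theta$.

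## 5. The Gaussian integral

**Proposition 7.** Let $S$ be admissible and $g\in B^1$. Put $\ell=\log(dS_*\mu_0/d\mu_0)$ and $f=g\circ S^{-1}$. Then
$$\log Ee^{\mathsf F(K_S)+\mathsf G(g)}=\mathcal C(\ell)+\mathfrak m_\ell(f)+\tfrac12\mathfrak v(f).$$

*Proof.* **Reduction.** The left side is continuous in $(S,g)\in B^2\times B^1$, by (6), Proposition 6 and Hölder's inequality. For the right side, note that
$$\ell(S(y))=-K_S(y,y)-\tfrac12K_S(y,1)-\tfrac12K_S(y,-1).$$
Also, $(S,g)\mapsto g\circ S^{-1}$ is continuous into $C\cap H^{1/2}$. This is clear for smooth $g$, and the composition operators are locally uniformly bounded. So we may assume that $S$ and $g$ are polynomials.

**The tilted field.** Reweight $\mathsf G$ by $e^{\mathsf F(K_S)}$ and complete the square. By (9), the new law is Gaussian with inverse covariance form $\frac\beta\kappa\mathcal E(S_*\nu)$. Hence, under the new law, $S_*\mathsf G$ has the original covariance of $\mathsf G$.

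The new mean $\nu$ is determined by the stationarity equation
$$\beta\,\mathcal U(\nu-\mathfrak m_0)+\beta\int K_S(\cdot,y)\,d\nu(y)+\alpha\log S'+\gamma\log\frac Sx=\text{const}.$$
Let $\rho$ be the density of $S_*\mu_0$. By (8),
$$\beta\,\mathcal U\mathfrak m_\ell=\alpha\log\rho-\gamma\log|x|+\text{const}\quad\text{on }(-1,1).\tag{10}$$
Since $\rho(S)S'$ is the density of $\mu_0$, the equation is solved by $\nu=S^{-1}_*\mathfrak m_\ell$. Thus $S_*\mathsf G$ has mean $\mathfrak m_\ell$, and only the case $g=0$ remains.

**The constant.** Put $S_t=(1-t)x+tS$ and $\psi=\dot S_t\circ S_t^{-1}$, and let $\ell$ and $\rho$ now depend on $t$. The field $\psi$ is analytic near $[-1,1]$. It vanishes at $\pm1$, and also at $0$ in Model II. The continuity equation reads $\dot\ell=-\psi'-\psi\rho'/\rho$. Therefore
$$\psi'(\pm1)=-\tfrac23\dot\ell(\pm1),\qquad\text{and, in Model II,}\quad\psi'(0)=-\dot\ell(0).\tag{11}$$

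Since $\partial_tK_{S_t}(x,y)=[\psi](S_tx,S_ty)$, the previous step gives
$$\kappa\,\partial_t\log Ee^{\mathsf F(K_{S_t})}=\frac\kappa4\sum_kk[\psi]_{kk}+\frac\beta2\mathfrak m_\ell^{\otimes2}[\psi]+\mathfrak m_\ell\Big(\alpha\psi'+\gamma\frac\psi x\Big).\tag{12}$$
Here $[\psi]_{kk}$ is the coefficient of $T_k\otimes T_k$, with $k$ even in Model II.

For the first term of (12), use Cauchy's formula for $\psi$ and the expansion
$$\frac1{z-x}=\frac1{\sqrt{z^2-1}}\Big(1+2\sum_{k\ge1}\big(z-\sqrt{z^2-1}\big)^kT_k(x)\Big).$$
Summing the series shows that this term equals
$$\frac1{8\pi\mathrm i}\oint\psi(z)\Big(\frac1{(z^2-1)^2}-\frac{\kappa-1}{z^2(z^2-1)}\Big)dz=\frac{\psi'(1)+\psi'(-1)}{16}+\frac{\kappa-1}4\psi'(0).$$

For the other two terms, write $\mathfrak m_\ell=\sum_cq_c\delta_c+\mathfrak n$, where
$$q_{\pm1}=\frac\alpha{2\beta},\qquad q_0=-\frac\gamma\beta,\qquad\mathfrak n(f)=\frac{\gamma-\alpha}\beta f_0-\frac\alpha{2\beta}\sum kf_k\ell_k.$$
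Since $\psi$ vanishes at the atoms, (10) gives
$$\frac\beta2\mathfrak m_\ell^{\otimes2}[\psi]=\frac\beta2\sum_cq_c^2\psi'(c)+\mathfrak n\Big(\alpha\psi\frac{\rho'}\rho-\gamma\frac\psi x\Big).$$
So the last two terms of (12) add up to
$$\frac{5\alpha^2}{8\beta}\big(\psi'(1)+\psi'(-1)\big)-\frac{\gamma^2+2\alpha\gamma}{2\beta}\psi'(0)-\alpha\,\mathfrak n(\dot\ell).$$
By (11), the right side of (12) is $\kappa\,\partial_t\mathcal C(\ell)$. Integrate over $t\in[0,1]$. ∎

## 6. Proof of Theorem 2 for regular potentials

**Lemma 8.** If $V$ is regular, the map $S$ in (2) is admissible.

*Proof.* Let $\mathcal W$ be the union of the spaces $W^{1+\epsilon,1}_{\rm loc}$ over $\epsilon>0$. Its elements are Hölder continuous. It is an algebra, and it is stable under smooth functions and under $C^{1,\epsilon}$ changes of variable. The Hilbert transform maps its compactly supported elements into $\mathcal W$. It suffices to show that $S'\in\mathcal W$ and $S'>0$.

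First we show $r\in\mathcal W$. Write $V'=g_1+g_2$, where $g_1\in\mathcal W$ has compact support in $(-1,1)$ and $g_2\in C^{1,\varepsilon}$. The contribution of $g_1$ to $r$ is a multiple of the Hilbert transform of $g_1/\sqrt{1-x^2}$, so it lies in $\mathcal W$. For $g_2$ we have
$$\partial_x[g_2](x,t)=\frac{g_2'(x)-[g_2](x,t)}{x-t}.$$
The numerator is $\varepsilon$-Hölder in $x$ and vanishes at $x=t$. So the $L^1$ modulus of continuity of this function is $O(h^\varepsilon\log(1/h))$, uniformly in $t$. Integrating against $\omega$ gives $r\in\mathcal W$.

Away from $\pm1$, the claim follows from
$$S'=\frac{2\sqrt{|1-y^2|}}{r(S)\sqrt{|1-S^2|}}.$$
Near $1$, put
$$\tilde r=r\sqrt{1+x},\qquad g(x)=\int_0^1\tilde r(1+t(x-1))\sqrt t\,dt,\qquad\Phi_V=(x-1)g^{2/3}.$$
By Minkowski's inequality $g\in\mathcal W$. So $\Phi_V'=\frac23\tilde rg^{-1/3}$ is a positive element of $\mathcal W$. Equation (2) says that $S=\Phi_V^{-1}\circ\Phi_{V_0}$, which proves the claim near $1$. The point $-1$ is treated in the same way. ∎

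Since $\zeta_V\circ S=\zeta_0$, the function $V\circ S-V_0-2\int K_S(\cdot,y)\,d\mu_0(y)$ is constant on $J$. Substitute $x_k=S(y_k)$ in (1), include the Jacobian, and write $\sum\delta_{y_k}=L+N\mu_0$. The terms of the form $NL(\cdot)$ cancel. For every bounded $G$ we obtain the exact identity
$$\frac{Z_V}{Z_0}E_V\big[G(S^{-1}x);S\Omega_M\big]=e^{\Lambda_N}E_0\big[Ge^{F(K_S)};\Omega_M\big].\tag{13}$$

By the facts in §1.4, we can choose $M=o(N)$ with $P_V(S\Omega_M)\to1$ and $P_0(\Omega_M)\to1$. Now apply Propositions 6 and 7.

Taking $G=1$ gives (a). Taking $G=e^{tL(f\circ S)}$, where $f\circ S\in\mathcal W\subset B^1$, gives convergence of Laplace transforms on $S\Omega_M$. This proves (b).

For (c) we may assume $1\le G_N\le2$. Reweighting $P_0$ by $G_N$ preserves the Gaussian limit, by Lemma 5. It changes all moment bounds by at most a factor 2. So $E_0[G_Ne^{F(K_S)};\Omega_M]/E_0G_N$ has the same limit as for $G_N=1$, which proves (c). ∎

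## 7. Proof of Theorem 2 for $V=\pi|x|$

The map $S$ is now odd, and it is smooth with $S'>0$ away from 0. Identity (13) still holds. However, $S'(0)=0$, so $K_S\notin\mathcal A$.

### 7.1 Decomposition into scales

Write $S(y)=ye^{-W(\sigma)}$, where $\sigma=\log(1/|y|)$. Since $\rho_1(x)=\frac1\pi\log\frac{1+\sqrt{1-x^2}}{|x|}$, equation (2) for $x=S(y)\in(0,1)$ reads
$$x\log\frac{1+\sqrt{1-x^2}}x+\arcsin x=y\sqrt{1-y^2}+\arcsin y .$$
Thus $2e^W=\sigma+W+1+\log2$, up to terms that are exponentially small together with their derivatives. As $\sigma\to\infty$, this gives
$$W=\log\frac\sigma2+O\Big(\frac{\log\sigma}\sigma\Big),\qquad W'=\frac1\sigma+O\Big(\frac{\log\sigma}{\sigma^2}\Big),\qquad W^{(k)}=O(\sigma^{-2})\ \ (k\ge2).\tag{14}$$

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For large integers $j$, define $W_j$ by $W_j=W$ for $\sigma\le j$ and $W_j'=W'\chi(\cdot-j)$. Put $S_j=ye^{-W_j}$ and $K_j=K_{S_j}$.

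The map $S_j$ is smooth and admissible. It equals $S$ for $|y|\ge e^{-j}$ and is linear for $|y|\le e^{-j-1}$. Its derivative is comparable to $1/\min(j,1+\sigma_+)$, which is a doubling weight uniformly in $j$. The induced circle maps are therefore uniformly quasisymmetric, so **(9) holds for all $S_j$ with one $\theta<1$.**

Put $\varpi_j(y)=\min(1,e^{-j}/|y|)$ and $\psi_\sigma(y)=y/(1+e^{2\sigma}y^2)$.

**Lemma 9.**

(i) For $k\ge j$,
$$\Big\|K_k-K_j+\int_j^k[\psi_\sigma]\frac{d\sigma}\sigma\Big\|_{\mathcal A}\le\frac{C\log j}j.$$

(ii) $|K_{j+1}-K_j|\le\frac Cj\varpi_j\otimes\varpi_j$, and $K_S-K_j\le\frac Cj\varpi_j\otimes\varpi_j$.

(iii) The functions $\ell^{(j)}=\log(dS_{j*}\mu_0/d\mu_0)$ converge to $\ell$ in $H^{1/2}$, equal $\ell$ near $\pm1$, and satisfy $\ell^{(j)}(0)=\log(j/2)+o(1)$.

*Proof.* (i) Put $\Psi_j=-yW_j$ and $\lambda_j=e^{-W(j)}\asymp1/j$. The kernel
$$\Delta_j=K_{j+1}-K_j=\log\Big(1+\frac{[S_{j+1}-S_j]}{[S_j]}\Big)$$
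is supported where $\min(|x|,|y|)\le e^{-j}$. Cover this set by the square $|x|,|y|\lesssim e^{-j}$, given the index $l=j$, and by the rectangles $|x|\lesssim e^{-j}$, $|y|\asymp e^{-l}$, for $0\le l<j$, together with their transposes.

Rescale a piece of index $l$ to unit size. By (14), the following hold on it in $C^8$:
$$\frac{[S_j]}{\lambda_j}=1+O\Big(\frac{(1+j-l)^2}j\Big),\qquad[\Psi_{j+1}-\Psi_j]=O\Big(\frac{e^{l-j}}j\Big),$$
$$\frac{[S_{j+1}-S_j]}{\lambda_j}=[\Psi_{j+1}-\Psi_j]+O\Big(\frac{e^{l-j}}{j^2}\Big).$$
Also $[S_j]\ge c\lambda_j$. Hence, on that piece,
$$\Delta_j-[\Psi_{j+1}-\Psi_j]=O\big((1+j-l)^Ce^{l-j}j^{-2}\big).$$
A partition of unity and Lemma 3(iii) bound the $\mathcal A$-norm of this difference by $C/j^2$. Summing,
$$\|K_k-K_j-[\Psi_k-\Psi_j]\|_{\mathcal A}\le C/j .$$

Next, $\Psi_k-\Psi_j+\int_j^k\psi_t\,dt/t=yQ(\sigma)$, where $Q(-\infty)=0$ and
$$Q'=h*\big(t^{-1}1_{[j,k]}(t)\big)-W'\big(\chi(\cdot-k)-\chi(\cdot-j)\big),\qquad h(t)=\frac1{2\cosh^2t}.$$
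The kernel $h$ has integral 1 and decays exponentially. So, by (14), $Q'$ and each of its derivatives have $L^1$ norm $O(\log j/j)$.

Split $Q'$ by a partition of unity into pieces of unit length. The piece near $\sigma=l$ contributes to $yQ$ a smooth bump at scale $e^{-l}$. By scaling, its $B^2$ norm is at most a constant times the $C^3$ norm of the piece. Hence $\|yQ\|_{B^2}=O(\log j/j)$, and Lemma 3(i) gives (i).

(ii) The first bound follows from $|[S_{j+1}-S_j]|\le Cj^{-2}\varpi_j\otimes\varpi_j$ and $[S_j]\ge c/j$. If $|x|,|y|\le e^{-l-2}$, then $\Delta_l=W_l(\infty)-W_{l+1}(\infty)\le0$. The bounds for the remaining $\Delta_l$, $l\ge j$, are dominated by a geometric series. This gives the second bound.

(iii) Let $b_j=S(e^{-j})$. We have $\ell^{(j)}=\ell$ outside $[-b_j,b_j]$. Inside, $\ell^{(j)}$ has Lipschitz constant $O(1/(jb_j))$ by (14). So $\ell^{(j)}$ differs from the truncation $\min(\ell,\ell(b_j))$ by $O(1/j)$ in $H^{1/2}$.

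The function $\ell$ has only a $\log\log(1/|x|)$ singularity. So it lies in $H^{1/2}$, and its truncations converge to it there. Finally, $\ell^{(j)}(0)=W_j(\infty)=\log(j/2)+o(1)$. ∎

From now on,
$$M=\log^3N,\qquad j_\pm=\big\lfloor\log N\pm\sqrt{\log N}\big\rfloor,$$
$$\hat F_j=F(K_j)-c_*\log j,\qquad\hat F=F(K_S)-c_*\log\log N .$$

### 7.2 Mesoscopic scales

**Lemma 10.** For every real $\lambda$,
$$\limsup_{j\to\infty}\ \limsup_{N\to\infty}\ \sup_{j\le k\le j_-}E_0\big[e^{\lambda(\hat F_k-\hat F_j)};\Omega_{2M}\big]\le1 .$$

*Proof.* Put $Y_\sigma=Y(\mathrm ie^{-\sigma})$. Then
$$L^{\otimes2}[\psi_\sigma]=-\operatorname{Re}Y_\sigma^2,\qquad L(\psi_\sigma/y)=\operatorname{Im}Y_\sigma,\qquad\psi_\sigma'=(1+\partial_\sigma)(\psi_\sigma/y).$$
Use Lemma 9(i) and (6), and integrate by parts in $\sigma$. On $\Omega$, the variable $\hat F_k-\hat F_j$ equals
$$H=\int_j^k\Big(\frac\beta{2\kappa}\operatorname{Re}Y_\sigma^2-\frac{\alpha+\gamma}\kappa\operatorname{Im}Y_\sigma-c_*\Big)\frac{d\sigma}\sigma$$
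plus an error of subexponential norm $O(\log j/j)$. By Cauchy–Schwarz it suffices to treat $H$.

**Truncation.** Since $|Y|\le\pi\mathsf D$, we have $|H|\le R:=\log^7N$ on $\Omega_{2M}$ for large $N$. Choose a smooth $\Theta$ with $\Theta(x)=x$ on $[-R,R]$, $|\Theta|\le2R$ and $|\Theta'|\le1$. For $|t|\le|\lambda|$, let $P^t\propto e^{t\Theta(H)}P_0$.

The density of $P^t$ is at most $e^{4|\lambda|R}$. So, by (7), each moment of $\mathsf D$ under $P^t$ is bounded by a power of $\log N$.

Call a variable *negligible* if it is $O\big((1+\mathsf D)^2(\log N)e^{-\sqrt{\log N}}\big)$. Its $L^4(P^t)$ norm is then $o(1/\log N)$. For $\sigma\le j_-$ and $\eta=e^{-\sigma}$ we have $N\eta\ge e^{\sqrt{\log N}}$, so $(1+\mathsf D)^2/(N\eta)$ is negligible.

**The loop equation.** Use (5) at $z=\mathrm i\eta$, where $b=4\mathrm i+O(\eta)$ and $m=2\mathrm i+O(\eta)$. With $\psi$ as in (5), put
$$X_\sigma=Y_\sigma+\frac{\mathrm i\gamma}\beta,\qquad\nabla_\sigma=\frac{2\kappa\eta}{\beta Nb}\partial_\psi.$$
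Then (5) becomes
$$E_0\big[(X_\sigma+O(\eta)+\text{negligible})\,G\big]=E_0\nabla_\sigma G.\tag{15}$$

For $w=\pm\mathrm i\eta'$, where $\eta'=e^{-\sigma'}$ and $\sigma'\in[j,k]$,
$$\nabla_\sigma Y(w)=-\frac{2\kappa\eta\eta'}{\beta b}\int\frac{\psi(x)\,d\mu_0(x)}{(x-w)^2}+\text{negligible}.$$
The integral is computed from
$$\int\frac{d\mu_0(x)}{(x-z)(x-w)^2}=\partial_w\frac{m(z)-m(w)}{z-w}.$$
This is $O(1)$ if $w=\mathrm i\eta'$, and it is $(4\mathrm i+O(\eta+\eta'))/(z-w)^2$ if $w=-\mathrm i\eta'$. In Model II, recall that $\psi=\frac12\big(\frac1{x-z}+\frac1{x-\bar z}\big)$. Up to negligible terms we obtain
$$|\nabla_\sigma X_{\sigma'}|+|\nabla_\sigma\bar X_{\sigma'}|\le Ce^{-|\sigma-\sigma'|},\qquad\nabla_\sigma X_\sigma=-\frac{\kappa-1}{2\beta}+O(\eta).$$

**Closing the estimate.** Let $A=\sup_{j\le\sigma\le k}\|X_\sigma\|_4$, with norms taken under $P^t$. The last display gives $\|\nabla_\sigma H\|_4\le C(1+A)/\sigma$. So (15) with $G=\Phi e^{t\Theta(H)}$ yields
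$$\big|E^t[X_\sigma\Phi]-E^t\nabla_\sigma\Phi\big|\le\frac{C_\lambda(1+A)}\sigma\|\Phi\|_{4/3}.$$
Taking $\Phi=\bar X_\sigma|X_\sigma|^2$ gives $A^4\le CA^2+C_\lambda(1+A)A^3/j$. Hence $A\le C$ once $j$ is large.

Taking $\Phi=1$ and $\Phi=X_\sigma$ now gives
$$E^tY_\sigma=-\frac{\mathrm i\gamma}\beta+O_\lambda(1/\sigma),\qquad E^tY_\sigma^2=-\frac{\kappa-1}{2\beta}-\frac{\gamma^2}{\beta^2}+O_\lambda(1/\sigma).$$
In $E^tH$ these main terms cancel $c_*$ exactly, so $E^tH=O_\lambda(1/j)$.

Also $\|H\|_2\le C\log\log N$, so $E^t|\Theta(H)-H|\le2E^tH^2/R=o(1)$. Therefore
$$\log E_0e^{\lambda\Theta(H)}=\int_0^\lambda E^t\Theta(H)\,dt=O_\lambda(1/j)+o(1).\qquad∎$$

### 7.3 Microscopic scales

**Lemma 11.** $\hat F-\hat F_{j_-}\to0$ in $P_0$-probability. Moreover, $\limsup_NE_0e^{\lambda(\hat F-\hat F_{j_-})}<\infty$ for each $\lambda>0$.

*Proof.* By Lemma 9(i), $\|K_{j_+}-K_{j_-}\|_{\mathcal A}\to0$. Also $\log j_--\log\log N\to0$. By (6), it remains to treat $F(\Delta)$, where $\Delta=K_S-K_{j_+}$.

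Put $\Sigma_j=\sum_k\varpi_j(x_k)$. We have $\varpi_j\le C\sum_{l\le j}e^{l-j}\operatorname{Im}\phi_{\mathrm ie^{-l}}$, with $l$ ranging over the integers. So Proposition 4 gives
$$\|\Sigma_j\|_{\rm sg}\le C(1+Nje^{-j}).\tag{16}$$
In particular, $\|\Sigma_{j_+}\|_{\rm sg}\le C$.

Expand $L$ in $\kappa F(\Delta)$. By Lemma 9(ii) and $\int\varpi_l\,d\mu_0\le Cle^{-l}$, the terms involving $N\mu_0$ are $o(1)(1+\Sigma_{j_+})$. The remaining terms are
$$\frac\beta2\sum_{k\ne l}\Delta(x_k,x_l)+\sum_k\Delta(x_k,x_k)+\gamma\sum_k\Delta(x_k,0).\tag{17}$$
In Model II, $\Delta(x,0)=\Delta(x,-x)$ and $\gamma+\beta/2=a\ge0$. So in both models (17) is a combination of the values $\Delta(x_k,x_l)$ with nonnegative coefficients. By Lemma 9(ii) it is at most $C\Sigma_{j_+}^2/j_+$. This proves the exponential bound.

The expression (17) vanishes if no particle lies in $[-\epsilon,\epsilon]$, where $\epsilon=e^{-j_+}$. It remains to show that this event has probability tending to one.

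Use (4) with $G=1$ and $\psi(x)=\epsilon\tanh(x/\epsilon)\chi_0(Nx)$, where $\chi_0\ge0$ is an even bump equal to 1 near 0. It says that (17), with $[\psi]$ in place of $\Delta$, has the same mean as $2\beta N\sum x_k\psi(x_k)$. With $j=\lfloor\log N\rfloor$ we have
$$[\psi]\ge-CN\epsilon\,\varpi_j\otimes\varpi_j,\qquad N|x\psi|\le CN\epsilon\,\varpi_j^2,\qquad\psi'\ge c\ \text{ on }[-\epsilon,\epsilon].$$
By (16),
$$E_0\#\{k:|x_k|\le\epsilon\}\le CN\epsilon\,E_0\Sigma_j^2\le CN\epsilon\log^2N\to0.\qquad∎$$

### 7.4 Conclusion

Choose $1<q<q_0$ with $q_0\theta<1$, where $\theta$ is the common constant in (9) for the maps $S_j$. By Proposition 6, $E_0[e^{q_0\hat F_{j_0}};\Omega_{2M}]$ is bounded in $N$ for each fixed $j_0$. Take $j_0$ large. Hölder's inequality and Lemmas 10 and 11 give
$$\limsup_NE_0[e^{q\hat F};\Omega_{2M}]<\infty,\qquad\sup_{j\ge j_0}\limsup_NE_0[e^{q\hat F_j};\Omega_{2M}]<\infty.\tag{18}$$
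Lemma 10 with $\lambda=\pm1$, together with Lemma 11, shows that $\hat F-\hat F_j\to0$ in probability, as $N\to\infty$ and then $j\to\infty$.

Let $f\in C^2$ and $g=f\circ S$. Then $g'$ has bounded variation, so $g\in B^1$. The functions $g\circ S_j^{-1}$ are uniformly Lipschitz and converge uniformly to $f$. By (18), Propositions 6 and 7, and Lemma 9(iii),
$$\begin{aligned}\lim_N\log E_0\big[e^{\hat F+L(g)};\Omega_{2M}\big]&=\lim_j\Big(\log Ee^{\mathsf F(K_j)+\mathsf G(g)}-c_*\log j\Big)\\&=\mathcal C'+\mathfrak m_\ell(f)+\tfrac12\mathfrak v(f).\end{aligned}\tag{19}$$
Here $\mathcal C'$ is $\mathcal C(\ell)$ with $\ell(0)$ replaced by $-\log2$.

It remains to show that $P_V(S\Omega_{2M})\to1$. By (7), (18) and Hölder's inequality, $E_0[e^{\hat F};\Omega_{2M}\setminus\Omega_M]$ decays faster than any power of $N$. So (13) and (19) give, for large $N$,
$$P_V(S\Omega_{2M})\le(1+N^{-3})P_V(S\Omega_M).$$

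The law of the ordered particles under $P_V$ is log-concave, since $V$ is convex and $a\ge0$. Put $t=N^{-2}$. Moving every particle by $O(t)$ changes the discrepancy with respect to $N\mu_V$ by $O(N^{-1}\log N)$. Hence, for ordered configurations,
$$(1-t)\,S\Omega_M+t\,S\Omega\subset S\Omega_{2M}.$$
The Prékopa–Leindler inequality gives $P_V(S\Omega_{2M})\ge P_V(S\Omega_M)^{1-t}P_V(S\Omega)^t$. Therefore
$$P_V(S\Omega_M)\ge(1+N^{-3})^{-N^2}P_V(S\Omega)\to1 .$$

Parts (a) and (b) now follow from (13) and (19). Part (c) follows as in Section 6, because (18) and the convergence in probability survive a bounded reweighting. ∎

## 8. Proof of Theorem 1

Take $V=v_p|x|^p$. In case II take $a=\beta(n'-n+1)-1\ge0$. Then $\tau=\alpha+\gamma$ in both cases.

The equilibrium measure is the Ullman law $\rho_p\,dx$, and $I_V=\log2+\frac3{2p}$ [ST, §IV.5]. For $p>1$ the potential is regular. Indeed, $|x|^{p-2}\in W^{\varepsilon,1}_{\rm loc}$ for small $\varepsilon$, and strict convexity gives $r>0$ everywhere. For $p=1$ we have $V=\pi|x|$. So Theorem 2 applies for every $p\ge1$.

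By Weyl's integration formula, $\int e^{-\beta Nv_p\|A\|_p^p/2}\,dA$ equals $Z_V$ times a constant independent of $p$. For $p=2$ this integral is $(\pi/\beta N)^{d/2}$. By homogeneity,
$$\operatorname{vol}\mathbb B_p=\Big(\frac\pi{\beta N}\Big)^{d/2}\frac{(\beta Nv_p/2)^{d/p}}{\Gamma(1+d/p)}\,\frac{Z_V}{Z_0}.\tag{20}$$

The Ullman law is the law of an arcsine variable times an independent variable with density $pt^{p-1}$ on $[0,1]$. Hence $\int\log|x|\,\rho_p\,dx=-\log2-1/p$.

Next, $x\rho_p'=(p-1)\rho_p-p/(\pi\sqrt{1-x^2})$. Insert this in the identity $\int\rho_p\log\rho_p=-\int x\rho_p'(1+\log\rho_p)$. We obtain
$$\operatorname{Ent}\mu_V=-\frac1p-\int\log\rho_p\,d\omega .$$
Consequently,
$$\Lambda_N=\Big(\frac12-\frac1p\Big)\frac{3d-\tau n}2-\alpha\ell_0n .$$

From the definition of $\rho_p$ we have $\ell(\pm1)=\log\frac p2$, and $\ell(0)=\log\frac p{2(p-1)}$ for $p>1$. So $\mathcal C(\ell)=\mathcal C_p$. For $p=1$ this holds up to $o(1)$, because $\log N\sim\log n$.

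Finally, Stirling's formula gives
$$\log\frac{(\beta Nv_p/2)^{d/p}}{\Gamma(1+d/p)}=\frac dp\log\frac{epv_p}n-\frac{\tau n}p-\frac{\tau^2}{\kappa\beta p}-\frac12\log\frac{2\pi d}p+o(1).$$
Substituting these expressions and Theorem 2(a) into (20) proves Theorem 1. ∎
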